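\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}
{\Large\bf A short spectral proof of the stability of multipeakons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.5cm
\noindent{\bf Abstract.} El Dika and Molinet showed that ordered trains of
peakons of the Camassa-Holm equation are orbitally stable in $H^1$. We give a
short proof of their theorem that rests on one conserved quantity, built from
the isospectral problem. It needs no modulation equations, no monotonicity
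property and no localized energy estimate, and it gives a better bound.

\section{Introduction}
The Camassa-Holm equation (C-H),
\[
u_t-u_{txx}=-3uu_x+2u_xu_{xx}+uu_{xxx},
\]
is a completely integrable model for shallow water waves \cite{CH}. Set
$\varphi(x)=e^{-|x|}$ and $\varphi_z=\varphi(\cdot-z)$, so that a subscript
denotes a position. Since $(1-\partial_x^2)\varphi=2\delta_0$, the usual weak
form of (C-H) is
\begin{equation}\label{CH}
u_t+\partial_xQ(u)=0,\qquad
Q(u)=\tfrac12u^2+\tfrac12\varphi*\bigl(u^2+\tfrac12u_x^2\bigr).
\end{equation}
Here $Q$ is a continuous quadratic map from $H^1(\R)$ to itself. From
$(1-\partial_x^2)(\varphi-\frac12\varphi^2)=\frac32\varphi^2$ we get
$Q(\varphi)=\varphi$, so the peakons $c\varphi(x-ct)$ solve \eqref{CH}.

The orbital stability of one peakon is due to Constantin and Strauss \cite{CS},
and that of ordered trains to El Dika and Molinet \cite{EM1}. The proof in
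\cite{EM1} adapts the strategy of Martel, Merle and Tsai \cite{MMT}. It
modulates the positions by the implicit function theorem, proves the almost
monotonicity of $N-1$ weighted energies, localizes the inequality of \cite{CS}
around each bump, and recombines the pieces by an Abel summation. The later
proofs for peakon trains that we know of follow the same scheme (\cite{EM2},
\cite{Pal}, \cite{HLQ}).

As in \cite{EM1}, for an interval $I$ we consider the class
\[
Y(I)=\bigl\{u\in C(I;H^1(\R))\cap L^\infty(I;W^{1,1}(\R)),\;
u_x\in L^\infty(I;BV(\R))\bigr\}.
\]
We prove the following statement.

\begin{theorem}\label{main}
Fix $0<c_1<\dots<c_N$. There are $A,L_0,\ep_0>0$ with the following property.
Let $0<T\le\infty$, $0<\ep<\ep_0$ and $L>L_0$, and let $u\in Y([0,T[)$ be a
solution of (C-H) whose initial datum satisfies
\begin{equation}\label{ini}
\Bigl\|u_0-\sum_{j=1}^Nc_j\varphi_{z_j^0}\Bigr\|_{H^1}\le\ep^2,
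\qquad z_j^0-z_{j-1}^0\ge L.
\end{equation}
Then for every $t\in[0,T[$ there are $x_1(t),\dots,x_N(t)$ such that
\begin{equation}\label{concl}
\Bigl\|u(t)-\sum_{j=1}^Nc_j\varphi_{x_j(t)}\Bigr\|_{H^1}\le A(\ep+e^{-L/4}),
\qquad x_j(t)-x_{j-1}(t)\ge L-2>L/2.
\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{EM1}, where the bound is
$A(\sqrt\ep+L^{-1/8})$. The power of $\ep$ in \eqref{concl} is optimal (see
Remark \ref{sharp}). From $u\in Y([0,T[)$ we use only that $u$ is continuous
in $H^1$ and that $u_x$ is bounded.

The idea is to replace $u$ by the operator $K_u$ of the isospectral problem.
Up to a constant, $u\mapsto K_u$ is an isometry from $H^1$ into the
Hilbert-Schmidt operators, and it sends a train to an operator of rank $N$.
Since the spectrum is conserved, $K_{u(t)}$ stays close to rank $N$ for all
time. The peaks are then found by the intermediate value theorem, using that
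$K_u$ does not couple functions with disjoint supports. Unlike the method of
\cite{EM1}, this argument is tied to integrability.

The facts about $K_u$ in Section \ref{sec-iso} are known in substance. The
isospectral problem and the computation with squared eigenfunctions go back to
\cite{CH} and \cite{CMcK}. The Hilbert-Schmidt property is studied in
\cite{GW}, and the isometry is a trace formula (see \cite{EK}, \cite{Eck}).
The absence of coupling corresponds to the semiseparability of the peakon Lax
matrix \cite{Li}. Conserved spectral data were used to prove stability by
Lenells \cite{Len} for smooth periodic solutions of (C-H), and by Killip and
Visan \cite{KV} for KdV multisolitons. Recently, Chen and Qiao \cite{CQ} used
a median and one-sided moments to treat one peakon of the $b$-family with
nonnegative momentum. What we believe to be new is the passage from the
spectrum back to the train, in Lemmas \ref{key} and \ref{coercive}.

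Section \ref{sec-iso} introduces the conserved quantity. Section \ref{sec-one}
shows how to detect one peakon, and Section \ref{sec-train} proves Theorem
\ref{main}. The conservation of the spectrum for our weak solutions is checked
in the appendix.

Throughout, functions are real valued, and the constants in $O(\cdot)$ depend
only on $c_1,\dots,c_N$. For $Z\in\R^N$ we put $R_Z=\sum_jc_j\varphi_{z_j}$,
and we call $Z$ \emph{$L$-separated} if $z_j-z_{j-1}\ge L$ for $j=2,\dots,N$.
Interactions are measured by
\begin{equation}\label{Gamma}
\int_\R\varphi_y\varphi_z=\Gamma(y-z),\qquad
\Gamma(r)=(1+|r|)e^{-|r|}\le2e^{-|r|/2}.
\end{equation}
We use two textbook facts on compact self-adjoint operators (see \cite{Kato}).
First, the $n$th largest positive eigenvalue, taken to be $0$ if there is
none, is $1$-Lipschitz for the operator norm (Weyl's inequality). Second,
along a $C^1$ family $K(t)$, a simple nonzero eigenvalue with unit eigenvector
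$\psi$ has derivative $(\dot K\psi,\psi)$.

\section{Isospectrality result}\label{sec-iso}
Let $\cH$ be the space $H^1(\R)$ with the scalar product
$(f,g)=\int f'g'+\frac14fg$ and the associated norm $\|\cdot\|$. We keep
$\langle f,g\rangle_{H^1}=\int f'g'+fg$ for the usual scalar product. With
$k_z(x)=e^{-|x-z|/2}$, integration by parts gives
\begin{equation}\label{repro}
(f,k_z)=f(z)=\tfrac12\langle f,\varphi_z\rangle_{H^1}.
\end{equation}
In particular $(k_y,k_z)=e^{-|y-z|/2}$. Since $H^1(\R)$ is an algebra, the
formula
\[
(K_uf,g)=\tfrac12\langle u,fg\rangle_{H^1}
\]
defines a bounded self-adjoint operator $K_u$ on $\cH$, which depends linearly
and continuously on $u\in H^1(\R)$. Write $f\otimes f$ for the operator
$g\mapsto(g,f)f$. By \eqref{repro} and $k_z^2=\varphi_z$,
\begin{equation}\label{rankone}
K_{\varphi_z}=k_z\otimes k_z,\qquad (K_uk_z,k_z)=u(z).
\end{equation}

\begin{lem}\label{isom}
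For all $u\in H^1(\R)$, the operator $K_u$ is Hilbert-Schmidt and
$\|K_u\|_{HS}^2=\frac12\|u\|_{H^1}^2$.
\end{lem}
\begin{proof}
We have $\langle K_{\varphi_y},K_{\varphi_z}\rangle_{HS}=(k_y,k_z)^2
=\frac12\langle\varphi_y,\varphi_z\rangle_{H^1}$, so the identity holds on the
span of the $\varphi_z$. This span is dense, because by \eqref{repro} a
function orthogonal to it vanishes everywhere.
\end{proof}

Our conserved quantity is
\[
D(u)=\inf_{B\in\cB}\|K_u-B\|_{HS},\qquad
\cB=\Bigl\{\sum_{j=1}^Nc_j\,g_j\otimes g_j:\;
g_1,\dots,g_N\mbox{ orthonormal in }\cH\Bigr\}.
\]
If $Z$ is $L$-separated with $L$ large, the Gram-Schmidt process moves each
$k_{z_j}$ by $O(e^{-L/2})$. Hence \eqref{rankone} and Lemma \ref{isom} give
\begin{equation}\label{Dsmall}
D(u)\le\|u-R_Z\|_{H^1}+O(e^{-L/2}).
\end{equation}
The next lemma is proved in the appendix.

\begin{lem}\label{conserved}
If $u\in Y([0,T[)$ solves (C-H), then the nonzero eigenvalues of $K_{u(t)}$,
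counted with multiplicity, do not depend on $t$, and $D(u(t))=D(u_0)$.
\end{lem}

\section{Detection of a single peakon}\label{sec-one}
Fix $x\in\R$. For $f\in\cH$, the function $f-f(x)k_x$ vanishes at $x$. Cutting
it there, we obtain an orthogonal decomposition
\[
f=f^-+f(x)k_x+f^+,
\]
where $f^-,f^+\in\cH$ are supported in $]-\infty,x]$ and $[x,+\infty[$
respectively. The product $f^-f^+$ is zero, and so
\begin{equation}\label{local}
(K_uf^-,f^+)=0\quad\mbox{for every }u\in H^1(\R).
\end{equation}
We compare the two sides of $x$ by means of the symmetric bilinear form
\[
s_x(f,g)=(f^-,g^-)-(f^+,g^+)=(f^--f^+,g),
\]
which satisfies $|s_x(f,g)|\le\|f\|\,\|g\|$. Since $k_x'=k_x/2$ on the left of
$x$ and $k_x'=-k_x/2$ on the right, we have
\begin{equation}\label{sx}
s_x(f,g)=\int_{-\infty}^x(f'-\tfrac12f)(g'-\tfrac12g)
-\int_x^{+\infty}(f'+\tfrac12f)(g'+\tfrac12g)
\end{equation}
(compare the functions $u\mp u_x$ of \cite{CS}). Thus $s_x(f,g)$ is continuous
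in $x$. Moreover, $k_z^+=0$ if $z\le x$ and $k_z^-=0$ if $z\ge x$, whence
\begin{equation}\label{sk}
s_x(k_y,k_z)=\sgn(x-z)\bigl[e^{-|y-z|/2}-k_y(x)k_z(x)\bigr].
\end{equation}
The bracket lies between $0$ and $e^{-|y-z|/2}$.

The main point of the proof is the following lemma.

\begin{lem}\label{key}
Let $u\in H^1(\R)$ and $B\in\cB$ satisfy $\|K_u-B\|_{HS}\le\delta$, and let
$V$ be the range of $B$. If the restriction of $s_x$ to $V$ is degenerate,
then there is a unit vector $f\in V$ with $\|f-k_x\|^2\le4\delta/c_1$.
\end{lem}
\begin{proof}
Choose a unit vector $f\in V$ with $f^--f^+\perp V$ and $f(x)\ge0$. Then $f^-$
and $f^+$ have the same orthogonal projection $p$ on $V$, and
$\eta:=(p,f)=\|f^-\|^2=\|f^+\|^2$. Since $B\ge c_1$ on $V$ and $B=0$ on
$V^\perp$, \eqref{local} gives
\[
c_1\eta^2\le c_1\|p\|^2\le(Bp,p)=(Bf^-,f^+)=((B-K_u)f^-,f^+)\le\delta\eta .
\]
Hence $\eta\le\delta/c_1$. Finally $f(x)^2=1-2\eta$, so
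$\|f-k_x\|^2=2-2f(x)\le2-2f(x)^2=4\eta$.
\end{proof}

\begin{rem}
This already proves the stability of one peakon. Indeed, if
$B=c_1f\otimes f$, then by \eqref{sx} the function $x\mapsto s_x(f,f)$ goes
from $-1$ to $1$. At a point where it vanishes, Lemmas \ref{key} and
\ref{isom} give $\|u-c_1\varphi_x\|_{H^1}=O(\delta+\sqrt\delta)$.
\end{rem}

\section{Stability of ordered trains}\label{sec-train}
We first show that, near the trains, $D$ controls the distance to the trains.
We then check that the peakons keep their speeds, so that they never meet.

\subsection{An estimate at fixed time}
\begin{lem}\label{coercive}
There is $\alpha>0$, depending only on the $c_j$, with the following property.
If $Z$ is $L$-separated, $e^{-L/2}\le\alpha$ and $\|u-R_Z\|_{H^1}\le\alpha$,
then there is $X\in\R^N$ with $|x_j-z_j|\le1$ for all $j$ and
\[
\|u-R_X\|_{H^1}=O\bigl(\sqrt{D(u)}+e^{-L/4}\bigr).
\]
\end{lem}
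\begin{proof}
Put $\delta=D(u)+e^{-L/2}$, so that $\delta=O(\alpha)$ by \eqref{Dsmall}.
Choose $B\in\cB$ with $\|K_u-B\|_{HS}\le\delta$, and let $V$ be its range.

\emph{The positions.} Since $B=K_{R_Z}+O(\alpha)$, the vectors
$e_i=Bk_{z_i}/c_i$ satisfy $e_i=k_{z_i}+O(\alpha)$. For small $\alpha$ they
therefore form a basis of $V$. By \eqref{sk}, the matrix of $s_x$ in this
basis is
\[
\diag\Bigl(\sgn(x-z_i)\bigl(1-e^{-|x-z_i|}\bigr)\Bigr)_{1\le i\le N}+O(\alpha),
\]
uniformly in $x$. At $x=z_j-1$ and at $x=z_j+1$, the $N$ displayed entries
have modulus at least $1-e^{-1}$, and only the $j$th one has different signs
at these two points. For small $\alpha$, the determinant thus vanishes at some
$x_j\in[z_j-1,z_j+1]$. By Lemma \ref{key}, each $k_{x_j}$ is within
$O(\sqrt\delta)$ of $V$. As $(k_{x_i},k_{x_j})=O(\delta)$ for $i\ne j$, the
Gram-Schmidt process yields an orthonormal basis of $V$ of the form
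\[
g_j=k_{x_j}+O(\sqrt\delta),\qquad j=1,\dots,N.
\]

\emph{The amplitudes.} In this basis $B|_V$ has the entries
\[
b_{ij}=(Bg_i,g_j)=\tfrac12\langle u,k_{x_i}k_{x_j}\rangle_{H^1}+O(\sqrt\delta).
\]
Let $i\ne j$. From $|(k_{x_i}k_{x_j})'|\le k_{x_i}k_{x_j}$ and \eqref{Gamma}
we get $\|k_{x_i}k_{x_j}\|_{H^1}^2\le2\Gamma(x_i-x_j)=O(\delta)$, so
$b_{ij}=O(\sqrt\delta)$. The matrix $(b_{ij})$ has the eigenvalues
$c_1,\dots,c_N$. By Weyl's inequality, $b_{jj}=c_{\pi(j)}+O(\sqrt\delta)$ for
some permutation $\pi$. On the other hand,
\[
b_{jj}=u(x_j)+O(\sqrt\delta)=R_Z(x_j)+O(\sqrt\alpha)\le c_j+O(\sqrt\alpha).
\]
For small $\alpha$ this forces $\pi(j)\le j$ for every $j$, so $\pi$ is the
identity. Therefore, in Hilbert-Schmidt norm,
\[
K_u=B+O(\delta)=\sum_{j=1}^Nc_j\,g_j\otimes g_j+O(\sqrt\delta)
=K_{R_X}+O(\sqrt\delta),
\]
and Lemma \ref{isom} gives the result.
\end{proof}

\subsection{Control of the positions}
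Let $Z^0$ be $L$-separated, and put
$\sigma=\frac12\min_{1\le j\le N}(c_j-c_{j-1})$ with $c_0=0$. For $t\ge0$, the
intervals
\[
J_j(t)=\{x:\;|x-z_j^0-c_jt|\le2+\sigma t\},\qquad j=1,\dots,N,
\]
are at mutual distance at least $L-4$. In the next lemma, no regularity of
$t\mapsto X(t)$ is required.

\begin{lem}\label{speed}
Let $u\in C([0,t_0];H^1(\R))$ solve \eqref{CH}, and let $\beta\ge e^{-L/4}$.
Suppose that $X(0)=Z^0$ and that, for all $t\in[0,t_0]$ and all $j$,
\begin{equation}\label{near}
x_j(t)\in J_j(t),\qquad\|u(t)-R_{X(t)}\|_{H^1}\le\beta .
\end{equation}
If $\beta$ is small enough, depending only on the $c_j$, then
$|x_j(t)-z_j^0-c_jt|=O(\sqrt\beta)\,(1+t)$ on $[0,t_0]$.
\end{lem}
\begin{proof}
Recall that $Q(c\varphi_z)=c^2\varphi_z$ and $|\varphi_z'|=\varphi_z$. The
cross terms in $Q(R_{X(t)})$ are $O(\Gamma(L-4))=O(\beta)$ in $L^\infty$.
Hence
\begin{equation}\label{flux}
Q(u)-c_ju=\sum_{i\ne j}c_i(c_i-c_j)\varphi_{x_i(t)}+O(\beta)
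\quad\mbox{in }L^\infty(\R).
\end{equation}
Fix $j$ and $\tau\in[0,t_0]$. For $\tau\le t\le\min(\tau+1,t_0)$, put
\[
a(t)=x_j(\tau)+c_j(t-\tau)\in J_j(t),\qquad I(t)=\int_\R u(t)\varphi_{a(t)}.
\]
By \eqref{CH}, $u$ is $C^1$ in time with values in $L^2$. Since
$|a(t)-x_i(t)|\ge L-4$ for $i\ne j$, we deduce from \eqref{Gamma},
\eqref{near} and \eqref{flux} that
\[
I(t)=c_j\Gamma(x_j(t)-a(t))+O(\beta),\qquad
I'(t)=\int_\R(Q(u)-c_ju)\,\varphi_{a(t)}'=O(\beta).
\]
Comparing $I(t)$ with $I(\tau)=c_j+O(\beta)$, we find
$1-\Gamma(x_j(t)-a(t))=O(\beta)$. But
$1-\Gamma(r)=\int_0^{|r|}ye^{-y}\,dy\ge\frac16\min(r^2,1)$. For small $\beta$
it follows that
\[
x_j(t)-x_j(\tau)-c_j(t-\tau)=O(\sqrt\beta).
\]
To finish, cut $[0,t]$ into at most $1+t$ intervals of length at most $1$ and
add these estimates.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}
Let $\alpha$ be given by Lemma \ref{coercive}. We take $\ep_0<1$ small and
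$L_0>4$ large, depending only on the $c_j$. Set
\[
\cC(t)=\bigl\{Z\in\R^N:\;\max_j|z_j-z_j^0-c_jt|\le1+\sigma t\bigr\},\qquad
d(t)=\min_{Z\in\cC(t)}\|u(t)-R_Z\|_{H^1}.
\]
Every $Z\in\cC(t)$ is $(L-2)$-separated. The function $d$ is continuous, and
$d(0)\le\ep^2<\alpha$. By \eqref{ini}, \eqref{Dsmall} and Lemma
\ref{conserved},
\[
D(u(t))=O(\ep^2+e^{-L/2})\quad\mbox{on }[0,T[.
\]
So at each time $t$ with $d(t)\le\alpha$, Lemma \ref{coercive} provides $X(t)$
satisfying \eqref{near} with $\beta=A(\ep+e^{-L/4})$, where $A\ge1$ depends
only on the $c_j$. At $t=0$ we may take $X(0)=Z^0$.

Suppose that $d\le\alpha$ on $[0,t_0]$. As $\beta$ is small, Lemma \ref{speed}
shows that $X(t)\in\cC(t)$, and thus $d(t)\le\beta<\alpha$, on $[0,t_0]$.
Hence $d$ never reaches $\alpha$. Consequently \eqref{near} holds with
$X(t)\in\cC(t)$ on all of $[0,T[$, which gives \eqref{concl}. \qed

\begin{rem}\label{sharp}
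The power of $\ep$ cannot be raised, already for $N=1$ and $c_1=1$. For small
$r>0$, consider the two-peakon solution with
$u(0)=(\varphi_0+\varphi_r)/(1+e^{-r/2})$. The nonzero eigenvalues of
$K_{u(0)}$ are $1$ and $\tanh(r/4)$, and the two amplitudes converge to these
numbers as $t\to-\infty$ (see \cite{BSS}). So at some negative time $u$ is
within $\ep^2:=r$ of a translate of $\varphi$. On $[0,r]$ we have
$|u_x(0,\cdot)|\le r$, whereas $|\varphi_z'|\ge e^{-2}$ if $|z|\le1$. If
$|z|>1$, then $u(0,0)-\varphi_z(0)\ge\frac12$. In both cases
$\|u(0)-\varphi_z\|_{H^1}\ge\ep/10$.
\end{rem}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{conserved}]
We begin with the classical computation for smooth functions. Let
$v\in H^\infty(\R)$, $m=v-v''$, and let $K_v\psi=\lambda\psi$ with
$\lambda\ne0$. This equation reads
\[
\psi''=\Bigl(\frac14-\frac m{2\lambda}\Bigr)\psi .
\]
Thus $\psi\in H^\infty(\R)$. The eigenvalue $\lambda$ is simple, since the
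Wronskian of two eigenfunctions is constant and vanishes at infinity. With
$w=\psi^2$, differentiation gives $2mw'+m'w=\lambda(w'-w''')$ and
$(1-\partial_x^2)\partial_xQ(v)=vm'+2v'm$. Therefore
\begin{equation}\label{lax}
\langle\partial_xQ(v),\psi^2\rangle_{H^1}=-\int_\R v(2mw'+m'w)
=-\lambda\int_\R mw'=-\lambda^2\int_\R(\psi-4\psi'')\psi'=0 .
\end{equation}

Now let $u\in Y([0,T[)$ be a solution, let $t_1<T$, and let $M$ bound $|u|$
and $|u_x|$ on $[0,t_1]\times\R$. Let $\rho_h=h^{-1}\rho(\cdot/h)$ be a
standard nonnegative mollifier supported in $[-h,h]$. Then $v=\rho_h*u$ is
$C^1$ in time with values in every $H^s$, and $v_t+\partial_xQ(v)=r_h$, where
\[
r_h=\bigl[vv_x-\rho_h*(uu_x)\bigr]+\partial_x(1-\partial_x^2)^{-1}
\bigl[v^2+\tfrac12v_x^2-\rho_h*(u^2+\tfrac12u_x^2)\bigr].
\]
For each $t$, both brackets tend to $0$ in $L^2$ as $h\to0$. The derivative of
the first one is a Friedrichs commutator, equal to
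\[
\int_\R\rho_h'(y)\,\bigl(v(x)-u(x-y)\bigr)\bigl(u_x(x-y)-v_x(x)\bigr)\,dy .
\]
As $|v(x)-u(x-y)|\le2Mh$ for $|y|\le h$, its $L^2$ norm is at most
\[
2M\|\rho'\|_{L^1}\sup_{|y|\le h}\|u_x(\cdot-y)-v_x\|_{L^2},
\]
which also tends to $0$. All these norms are bounded uniformly in $h$ and
$t\le t_1$. By dominated convergence, $r_h\to0$ in $L^1(0,t_1;H^1)$.

Let $\lambda(t)$ be the $n$th largest positive eigenvalue of $K_{v(t)}$, or $0$
if there is none. It is a Lipschitz function of $t$, and $\dot\lambda=0$
almost everywhere on $\{\lambda=0\}$. Elsewhere it is a simple eigenvalue,
with a unit eigenvector $\psi$, and \eqref{lax} gives
\[
|\dot\lambda|=|(K_{v_t}\psi,\psi)|=|(K_{r_h}\psi,\psi)|\le\|r_h\|_{H^1}.
\]
Integrating in time and letting $h\to0$, we see by Weyl's inequality that the
$n$th positive eigenvalue of $K_{u(t)}$ is constant. The same argument applies
to the negative eigenvalues.

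Finally, let $\mu_1,\mu_2,\dots$ be the common nonzero eigenvalues of
$K_{u_0}$ and $K_{u(t)}$, and choose corresponding orthonormal eigenvectors
for each operator. If an orthogonal transformation $U$ of $\cH$ sends the
first $n$ eigenvectors of $K_{u_0}$ to those of $K_{u(t)}$, then
\[
\|K_{u(t)}-UK_{u_0}U^*\|_{HS}\le2\Bigl(\sum_{i>n}\mu_i^2\Bigr)^{1/2}.
\]
The right-hand side can be made arbitrarily small, and $U\cB U^*=\cB$. Hence
$D(u(t))=D(u_0)$.
\end{proof}

\end{document}
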